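\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\as}{\alpha_\text{s}}
\newcommand{\cf}{C_{\text{F}}}
\newcommand{\ca}{C_{\text{A}}}
\newcommand{\tn}{T_{\text{F}}n_l}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\St}{\widetilde S}
\newcommand{\cI}{\mathcal I}
\newcommand{\order}[1]{{\cal O}\left(#1\right)}

\title{Soft resummation for heavy quarks beyond next-to-leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{When the mass of a heavy quark is fully retained, the soft logarithms in its energy spectrum have so far been resummed to next-to-leading accuracy. We extend the resummation by one logarithmic order, for both Higgs decay into a $b\bar b$ pair and scattering off a $b$ quark. To this end we compute the two-loop soft function of each process in closed form, with exact mass dependence. The two functions are not equal, and their difference survives in the small-mass limit. As a consequence, the soft part of the heavy-quark fragmentation function differs from the perturbative $B$-meson shape function, with which it is usually identified, by $\cf\ca\as^2/4$. This term reconciles the two-loop fragmentation function with the two-loop heavy-quark form factor.}

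\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

The masses of the charm and bottom quarks are large enough to cut off collinear radiation within the perturbative domain of QCD. The energy spectrum of an identified heavy quark can therefore be computed order by order in the strong coupling. Such spectra enter the description of Higgs and $Z$ decays, and they are the starting point for studies of heavy-flavour hadronisation.

There are two standard ways to organise the calculation. The \emph{massive scheme} keeps the exact dependence on the quark mass $m$. The \emph{fragmentation function} approach~\cite{Mele:1990cw,Melnikov:2004bm} drops powers of $m$ over the hard scale and resums the corresponding logarithms. Near the end-point of the spectrum, that is at large values of the Mellin variable $N$, both must be supplemented by soft-gluon resummation~\cite{Laenen:1998qw,Cacciari:2001cw}.

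Gaggero, Ghira, Marzani and Ridolfi~\cite{Gaggero:2022hmv} explained why the soft logarithms of the two approaches differ. They also gave a resummed formula for Higgs decay in the massive scheme at next-to-leading logarithmic (NLL) accuracy. Formulae that interpolate between the two schemes were later obtained at NLL~\cite{Ghira:2023bxr} (see also~\cite{Aglietti:2022rcm}) and at NLL$'$~\cite{Ghira:2024nkk}, which includes the one-loop constants. Recently, the soft-gluon effective coupling was extended to massive emitters at two loops~\cite{Bason:2026}.

The next logarithmic order (NNLL) requires the two-loop soft function of two massive quarks, with the radiated energy measured in the rest frame of the unobserved one. For two outgoing quarks, the function with the energy measured in the centre-of-mass frame was obtained in Ref.~\cite{vonManteuffel:2014mva}. Liu and Monni~\cite{Liu:2024hfa} generalised it to an arbitrary frame, in terms of Goncharov polylogarithms of three variables. The function needed for Higgs decay is a boundary value of their result, although to our knowledge it has not been extracted or used for this spectrum. Neither calculation covers an incoming massive quark. In that case we are aware of two-loop results only at small recoil~\cite{Czarnecki:1997sz,Fael:2020iea}, or when one of the two directions is light-like~\cite{Becher:2005pd,Jain:2008gb}.

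In this work we compute the two-loop soft function for an incoming quark at arbitrary recoil, Eq.~(\ref{eq:s2}). We then derive the term generated by crossing that quark to the final state, Eq.~(\ref{eq:ds2}). Together they give the NNLL resummation with full mass dependence for both scattering and decay, Eq.~(\ref{eq:resum}).

The crossing term also has a consequence for the fragmentation function approach. The soft part of the fragmentation function has been argued to coincide with the perturbative shape function of $B$ decays~\cite{Gardi:2005yi,Neubert:2007je}, and this equality is used in resummed calculations, e.g.~\cite{Ferroglia:2012ku}. We find that it fails at two loops, Eq.~(\ref{eq:ratio}).

The paper is organised as follows. Sec.~\ref{sec:fact} recalls the factorisation formula. Sec.~\ref{sec:soft} presents the two-loop soft functions, and Sec.~\ref{sec:resum} the resummation. The small-mass limit is studied in Sec.~\ref{sec:mass}, and we conclude in Sec.~\ref{sec:concl}. The calculations are given in two appendices.

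\section{Factorisation in the massive scheme}\label{sec:fact}

We consider the two processes for which the soft and massless limits were found not to commute in Ref.~\cite{Gaggero:2022hmv}:
\begin{align}
\text{time-like (TL):}&\quad h(q)\to b(p_1)+\bar b(p_2)+X(k), & x&=\frac{2p_1\cdot q}{Q^2},\\
\text{space-like (SL):}&\quad b(p_1)+h(q)\to b(p_2)+X(k), & x&=\frac{Q^2}{2p_1\cdot q},
\end{align}
where $Q^2=|q^2|$. We define $\xi=m^2/Q^2$, the velocities $v=p_1/m$ and $u=p_2/m$, and the cusp angle $\cosh\chi=u\cdot v$. In Born kinematics
\begin{equation}
e^{\chi}=\frac{1+\beta}{1-\beta}\quad\text{(TL)},\qquad e^{\chi}=\frac{\eta+1}{\eta-1}\quad\text{(SL)},
\end{equation}
with $\beta=\sqrt{1-4\xi}$ and $\eta=\sqrt{1+4\xi}$. We write $\kappa=\coth\chi$ throughout.

In both processes $1-x\simeq 2m\,u\cdot k/Q^2$ near the end-point. Let $\widetilde\Gamma(N,\xi)$ be the Mellin transform of the $x$ distribution, normalised to its Born value. Our starting point is the standard eikonal factorisation~\cite{Laenen:1998qw,vonManteuffel:2014mva}. For $N\to\infty$ at fixed $\xi$, and up to power corrections, it reads
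\begin{equation}\label{eq:fact}
\widetilde\Gamma(N,\xi)=H(\xi,\mu)\,\St(\ell,\chi,\mu).
\end{equation}
The soft function is
\begin{equation}\label{eq:Sdef}
\St=\sum_X\left|\mathcal M_X(v,u)\right|^2e^{-\tau\,u\cdot k_X},\qquad \tau=\frac{2mN}{Q^2},
\end{equation}
where $\mathcal M_X$ is the amplitude for Wilson lines along $v$ and $u$ to emit the state $X$, and a colour average is understood. It depends on $N$ through
\begin{equation}
\ell=\log\frac{\mu\tau e^{\gamma_E}}{2}=\log\frac{\mu\,m\bar N}{Q^2},\qquad \bar N=Ne^{\gamma_E}.
\end{equation}

We expand in $a=\as(\mu^2)/\pi$, the $\overline{\text{MS}}$ coupling with $n_l$ massless flavours. It obeys
\begin{equation}
\frac{\de a}{\de\log\mu^2}=-b_0a^2-b_1a^3-b_2a^4-\dots,\qquad b_0=\frac{11\ca-4\tn}{12}.
\end{equation}
The evolution of the soft function is
\begin{equation}\label{eq:rge}
\frac{\de\log\St}{\de\log\mu^2}=-\gamma(a),\qquad\gamma(a)=\gamma_0a+\gamma_1a^2+\gamma_2a^3+\dots
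\end{equation}
In the space-like case $\gamma$ is the cusp anomalous dimension $\Gamma_\text{cusp}(\chi)$, given at two loops in Refs.~\cite{Korchemsky:1987wg,Kidonakis:2009ev} and at three loops in Ref.~\cite{Grozin:2015kna}. In the time-like case it is $\text{Re}\,\Gamma_\text{cusp}(\chi-i\pi)$. Eq.~(\ref{eq:rge}) implies
\begin{equation}\label{eq:logS}
\log\St=a\left(s_1-2\gamma_0\ell\right)+a^2\left[s_2-2(\gamma_1-b_0s_1)\ell-2b_0\gamma_0\ell^2\right]+\order{a^3}.
\end{equation}

In $d=4-2\ep$ dimensions, the bare soft function and the hard function are
\begin{equation}\label{eq:Z}
\St_\text{bare}=\mathcal Z\,\St,\qquad H=\lim_{\ep\to0}\mathcal Z\,|\mathcal F|^2,\qquad
\log\mathcal Z=-\frac{\gamma_0}{\ep}a+\left(\frac{b_0\gamma_0}{2\ep^2}-\frac{\gamma_1}{2\ep}\right)a^2+\dots
\end{equation}
Here $\mathcal F$ is the ultraviolet-renormalised scalar form factor of the heavy quark, normalised to its tree-level value and expressed in terms of the $n_l$-flavour coupling. It is known at two loops with exact mass dependence~\cite{Bernreuther:2005gw,Ablinger:2017hst}. The only NNLL ingredient left to determine is therefore $s_2$.

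\section{The soft function at two loops}\label{sec:soft}

Our results are expressed through the integrals
\begin{equation}\label{eq:PR}
P_n(\chi)=\int_0^\chi\de\psi\,\psi^n\coth\psi,\qquad R_n(\chi)=\int_0^\chi\de\psi\,P_n(\psi)\coth\psi,
\end{equation}
whose polylogarithmic form is given in Eq.~(\ref{eq:polylogs}), and the combinations
\begin{equation}\label{eq:gn}
g_0=\kappa\chi-1,\qquad g_1=\kappa P_1-1,\qquad g_2=\kappa R_1-1.
\end{equation}
At one loop both processes have
\begin{equation}\label{eq:s1}
\gamma_0=\cf\,g_0,\qquad s_1=\cf\left(g_0-2g_1\right).
\end{equation}

The two-loop space-like function is computed in App.~\ref{app:SL}. Its single pole gives
\begin{align}\label{eq:gamma1}
\gamma_1^\text{SL}={}&\cf\left[\left(\frac{67}{36}-\zeta_2\right)\ca-\frac59\tn\right]g_0\nonumber\\
&+\cf\ca\left[\frac{1+\chi^2}{2}-\kappa\left(P_1+\frac{\chi^3}{6}\right)+\kappa^2\left(\chi P_1-P_2\right)\right],
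\end{align}
which is the known cusp anomalous dimension~\cite{Korchemsky:1987wg,Kidonakis:2009ev}. For the finite part we find
\begin{align}\label{eq:s2}
s_2^\text{SL}={}&\cf\tn\left(\frac43g_2+\frac49g_1-\frac1{27}g_0\right)\nonumber\\
&+\cf\ca\bigg\{-\frac23g_2+\left(\zeta_2-\frac{26}9\right)g_1+\left(4\zeta_3-\frac{55}{108}\right)g_0+\frac{\zeta_2}2g_0^2\nonumber\\
&\qquad+\frac{1-\chi^2}4-4\chi P_1+5P_2+\kappa\left[\frac32\chi^2P_1-4\chi P_2+\frac83P_3-\frac{\chi^3}2\right]\nonumber\\
&\qquad+\kappa^2\left[2R_2-3\chi R_1+\frac{P_1^2}2+\frac{\chi^4}8+2\chi P_1-2P_2+\frac34\chi^2\right]\bigg\}.
\end{align}

The time-like constant does not follow from the substitution $\chi\to\chi-i\pi$. Part of the dependence on $\chi$ comes from the phase space, which is unaffected by crossing. Only the one-loop correction to single emission changes. We compute this change in App.~\ref{app:TL} and obtain
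\begin{align}
\gamma_1^\text{TL}-\gamma_1^\text{SL}={}&-\frac{\pi^2}2\cf\ca\,(\kappa-1)\,g_0,\label{eq:dgamma}\\
s_2^\text{TL}-s_2^\text{SL}={}&\frac{\pi^2}4\cf\ca\bigg\{\kappa-2\kappa g_0\log\frac{\kappa+1}2\nonumber\\
&\qquad\qquad+(\kappa-1)\Big[2g_1+(2\chi-1)g_0-\kappa\chi(1+\chi)\Big]\bigg\}.\label{eq:ds2}
\end{align}
Eq.~(\ref{eq:dgamma}) agrees with the time-like anomalous dimension quoted in Ref.~\cite{vonManteuffel:2014mva}.

The finite part can be tested at small recoil. To order $\chi^2$ we have $\gamma_0=\cf\chi^2/3$, $s_1=-5\cf\chi^2/9$ and
\begin{align}
\gamma_1^\text{SL}&=\cf\chi^2\left[\ca\left(\frac{47}{54}-\frac{\zeta_2}3\right)-\frac5{27}\tn\right],\nonumber\\
s_2^\text{SL}&=\cf\chi^2\left[\ca\left(-\frac{1241}{324}+\frac49\zeta_2+\frac43\zeta_3\right)+\frac{67}{81}\tn\right].\label{eq:smallchi}
\end{align}
In this limit the distribution $S(\omega)$ of the radiated energy $\omega=u\cdot k$ defines the parameter
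$\bar\Lambda(\nu)=\lim_{\chi\to0}2\chi^{-2}\int_0^\nu\de\omega\,\omega S(\omega)$ of the kinetic mass scheme~\cite{Czarnecki:1997sz}. We solve Eq.~(\ref{eq:rge}) to third order and invert the Laplace transform. For $\mu=2\nu$, the coefficient of $a^3$ in $\bar\Lambda/\nu$ is then
\begin{equation}
\frac4{\chi^2}\Big[\gamma_2-b_1s_1-2b_0s_2+4b_0(\gamma_1-b_0s_1)+\left(8b_0^2-4\zeta_2b_0^2+2b_1\right)\gamma_0\Big].
\end{equation}
For $n_l=0$ one has $b_1=\frac{17}{24}\ca^2$ and $\gamma_2=\cf\ca^2\chi^2\left(\frac{473}{288}-\frac{85\pi^2}{324}+\frac{5\zeta_3}{72}+\frac{\pi^4}{72}\right)$~\cite{Grozin:2015kna}. With Eq.~(\ref{eq:smallchi}), the coefficient becomes
\begin{equation}
\cf\ca^2\left(\frac{130867}{1944}-\frac{511\pi^2}{162}-\frac{19\zeta_3}2+\frac{\pi^4}{18}\right).
\end{equation}
This is the value found in the three-loop calculation of Ref.~\cite{Fael:2020iea}. The opposite limit, $\chi\to\infty$, provides two more tests, which we discuss in Sec.~\ref{sec:mass}.

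\section{NNLL resummation with full mass dependence}\label{sec:resum}

We set $\mu=Q$ in Eq.~(\ref{eq:fact}) and evolve the soft function from $\mu=Q/\bar N$. At that scale $\ell=\frac12\log\xi$ does not depend on $N$. Eq.~(\ref{eq:logS}) then becomes $\log\St=\sigma_1a+\sigma_2a^2$, with
\begin{equation}
\sigma_1=s_1-\gamma_0\log\xi,\qquad
\sigma_2=s_2-(\gamma_1-b_0s_1)\log\xi-\frac12b_0\gamma_0\log^2\xi .
\end{equation}
This boundary term still depends on $N$ through the coupling. We write it as its value at $a_Q=\as(Q^2)/\pi$ plus the integral of its derivative, and obtain
\begin{equation}\label{eq:resum}
\widetilde\Gamma(N,\xi)=C(\xi,a_Q)\exp\left\{-2\int_{1/\bar N}^1\frac{\de z}z\left[\gamma_0\,a_z+\hat\gamma_1\,a_z^2+\hat\gamma_2\,a_z^3\right]\right\},
\end{equation}
where $a_z=\as(z^2Q^2)/\pi$ and
\begin{equation}\label{eq:hatgamma}
\hat\gamma_1=\gamma_1-b_0\sigma_1,\qquad
\hat\gamma_2=\gamma_2-b_1\sigma_1-2b_0\sigma_2,\qquad
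C=H(\xi,Q)\,e^{\sigma_1a_Q+\sigma_2a_Q^2}.
\end{equation}
With three-loop running and $a_N=\as(Q^2/\bar N^2)/\pi$, the exponent to this accuracy is
\begin{align}
&\frac{\gamma_0}{b_0}\log\frac{a_Q}{a_N}+\left(\hat\gamma_1-\frac{b_1}{b_0}\gamma_0\right)\frac{a_Q-a_N}{b_0}\nonumber\\
&\qquad+\left[\hat\gamma_2-\frac{b_1}{b_0}\hat\gamma_1+\left(\frac{b_1^2}{b_0^2}-\frac{b_2}{b_0}\right)\gamma_0\right]\frac{a_Q^2-a_N^2}{2b_0}.
\end{align}

Eq.~(\ref{eq:resum}) contains all terms $\as^n\log^kN$ with $n-2\le k\le n$, with exact dependence on $\xi$. It describes the decay or the scattering process, according to whether the TL or the SL coefficients are used. The exponent does not depend on the colour-singlet current, so it also applies to $e^+e^-$ annihilation.

Let us compare the NLL truncation of Eq.~(\ref{eq:resum}) with the formula of Ref.~\cite{Gaggero:2022hmv}. There are two differences.

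First, the second-order coefficient in the exponent is $\hat\gamma_1$, rather than the anomalous dimension alone. The term $-b_0\sigma_1$ contributes at order $\as^2\log N$, and so it is needed already at NLL. It does not vanish at small mass, where $\sigma_1\to\cf(1-\zeta_2)$.

Second, using $2P_1=\chi^2+\Li_2(1-e^{-2\chi})$, one finds that the one-loop constant of Ref.~\cite{Gaggero:2022hmv} equals ours plus $2\gamma_0\log(1-2\sqrt\xi)$. That term accompanies a plus distribution defined on $2\sqrt\xi<x<1$. It cancels when the Mellin transform is taken over the same interval.

\section{Fragmentation function vs shape function}\label{sec:mass}

For $\xi\to0$ we have $\chi\to-\log\xi$ and $\kappa\to1$. Eqs.~(\ref{eq:s2}) and~(\ref{eq:polylogs}) give
\begin{align}\label{eq:largechi}
\frac{s_2^\text{SL}}{\cf}\to{}&\ca\bigg[-\frac{11}{18}\chi^3+\left(\frac{\pi^2}{12}-\frac{17}{18}\right)\chi^2+\left(\frac{9\zeta_3}4-\frac{7\pi^2}{18}-\frac{55}{108}\right)\chi\nonumber\\
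&\qquad+\frac{233}{54}-\frac{35\pi^2}{108}-\frac{8\zeta_3}3+\frac{\pi^4}{32}\bigg]\nonumber\\
&+\tn\left[\frac29\chi^3+\frac29\chi^2+\left(\frac{\pi^2}9-\frac1{27}\right)\chi-\frac{47}{27}+\frac{\pi^2}{27}+\frac{\zeta_3}3\right].
\end{align}

In this limit each quark sees the other as a light-like Wilson line, and the soft function is expected to split into two factors. The first is Eq.~(\ref{eq:Sdef}) with $v$ light-like. This is the heavy-quark jet function $\widetilde B$, whose natural scale is $Q^2/(m\bar N)$. The second is Eq.~(\ref{eq:Sdef}) with $u$ light-like, and its natural scale is $m/\bar N$. It is the shape function $\St_F$ if $v$ is incoming, and the soft fragmentation function $\St_D$ if $v$ is outgoing.

The functions $\widetilde B$ and $\St_F$ were computed at two loops in Refs.~\cite{Jain:2008gb} and~\cite{Becher:2005pd}. After Laplace transformation, the coefficients of $\cf a^2$ in $\log\widetilde B$ and $\log\St_F$, at their natural scales, are
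\begin{align}
c_B&=\ca\left(\frac{2959}{648}+\frac{139\pi^2}{1728}-\frac{101\zeta_3}{144}-\frac{17\pi^4}{2880}\right)-\tn\left(\frac{281}{162}+\frac{5\pi^2}{432}-\frac{\zeta_3}{36}\right),\nonumber\\
c_F&=\ca\left(-\frac{163}{648}-\frac{233\pi^2}{576}-\frac{283\zeta_3}{144}+\frac{107\pi^4}{2880}\right)-\tn\left(\frac1{162}-\frac{7\pi^2}{144}-\frac{11\zeta_3}{36}\right).\label{eq:cBF}
\end{align}
Their sum is exactly the $\chi$-independent term of Eq.~(\ref{eq:largechi}). This is a second test of Eq.~(\ref{eq:s2}).

We now turn to the decay. The difference of anomalous dimensions, Eq.~(\ref{eq:dgamma}), vanishes as $\chi\to\infty$. The difference of constants, Eq.~(\ref{eq:ds2}), tends instead to $\pi^2\cf\ca/4$. In App.~\ref{app:TL} we repeat the calculation with $u$ exactly light-like, and show that this remainder belongs to the second factor:
\begin{equation}\label{eq:ratio}
\frac{\St_D}{\St_F}=1+4\pi^2\cf\ca\left(\frac{\as}{4\pi}\right)^2+\order{\as^3}.
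\end{equation}
The effect comes from the interaction of the radiated gluon with the colour Coulomb field of the observed quark. This interaction depends on whether the quark is present before or after the hard process.

Eq.~(\ref{eq:ratio}) can be tested against full QCD. Leaving heavy-quark loops aside, the initial condition of the fragmentation function factorises at large $N$ as $C_m\St_D$~\cite{Neubert:2007je}. The coefficient $C_m$ collects the virtual corrections at the scale $m$, and it can be extracted independently from the heavy-quark form factor~\cite{Hoang:2015vua}. The non-logarithmic coefficients of $\cf\ca(\as/4\pi)^2$ are
\begin{align}
C_m:&\quad\frac{12877}{648}+\frac{323\pi^2}{108}+4\pi^2\log2+\frac{89\zeta_3}9-\frac{47\pi^4}{180},\nonumber\\
\St_D:&\quad-\frac{326}{81}-\frac{89\pi^2}{36}-\frac{283\zeta_3}9+\frac{107\pi^4}{180},\nonumber\\
\text{sum}:&\quad\frac{1141}{72}+\frac{14\pi^2}{27}+4\pi^2\log2-\frac{194\zeta_3}9+\frac{\pi^4}3,
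\end{align}
where the second line follows from Eqs.~(\ref{eq:cBF}) and~(\ref{eq:ratio}). The sum agrees with the large-$N$ limit of the two-loop fragmentation function of Melnikov and Mitov~\cite{Melnikov:2004bm}.

If one assumes $\St_D=\St_F$ and solves for $C_m$, as in Ref.~\cite{Neubert:2007je}, the coefficient $323/108$ is replaced by $755/108$. To our knowledge, the mismatch between these two determinations was first noticed in Ref.~\cite{Ferroglia:2012ku}. Eq.~(\ref{eq:ratio}) accounts for it.

Finally, $\St_D$ and $\St_F$ obey the same evolution equation, so the coupling in their ratio is evaluated at $m/\bar N$. The logarithm of the ratio therefore contains the term $\pi^2b_0\cf\ca\,a^3\log\bar N$. The three-loop resummation coefficient for heavy-quark fragmentation cannot be taken from $B$ decays without this correction.

\section{Conclusions and outlook}\label{sec:concl}

We have resummed soft logarithms in the massive scheme to NNLL accuracy, for the heavy-quark energy spectrum in a colour-singlet decay and for scattering off a heavy quark. The required two-loop soft functions take a compact form at any value of the mass. Their poles reproduce the space-like and time-like cusp anomalous dimensions. Their finite parts agree with the three-loop kinetic mass at small recoil, and with the two-loop jet, shape and fragmentation functions at small mass. The last comparison succeeds only because the soft fragmentation function differs from the shape function.

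Several questions are left open. We have not compared Eq.~(\ref{eq:ds2}) at finite $\chi$ with the general expression of Ref.~\cite{Liu:2024hfa}, nor studied the numerical size of the new terms. Moreover, at small mass Eq.~(\ref{eq:resum}) applies only for $N\xi\gg1$. Extending the interpolation of Refs.~\cite{Ghira:2023bxr,Ghira:2024nkk} to the next order will also require the two-loop massive jet function~\cite{Hoang:2019fze}. Our results fix the limit that such a formula must reproduce.

Because the soft function depends on the quark momenta only through their velocities, Eq.~(\ref{eq:s2}) also holds for unequal masses. It can therefore be applied to the hadronic mass spectrum of inclusive $b\to c$ decays near threshold.

\appendix

\section{Calculation of the space-like soft function}\label{app:SL}

When $v$ is incoming, the lines along $u$ in the amplitude and in its conjugate combine into a finite segment, as they do for the shape function~\cite{Korchemsky:1992xv,Jain:2008gb}. Then $\St$ is the expectation value of a single Wilson line. It arrives along $v$, runs along $u$ for a Euclidean length $\tau$, and leaves along $v$.

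We work in Euclidean space and in Feynman gauge, with $u\cdot v=\cos\phi$, and set $\phi=i\chi$ at the end. In units $\tau=1$, the three pieces of the contour are
\begin{equation}
1:\ -\sigma v,\qquad 2:\ yu,\qquad 3:\ u+\sigma'v,\qquad\sigma,\sigma'>0,\quad0<y<1.
\end{equation}
Divergent integrals are defined by continuation in $\ep$, and scaleless ones vanish. The propagator, multiplied by the squared bare coupling, is $a_0D(x)$, with
\begin{equation}
D(x)=(x^2)^{\ep-1},\qquad a_0=a\left(1-\frac{b_0a}\ep\right)\left(1+\frac{\zeta_2}2\ep^2+\dots\right)e^{2\ep\ell}.
\end{equation}

In this appendix $c=\cos\phi$, $s=\sin\phi$ and $k=\cot\phi$. The functions $P_n$, $R_n$ and $g_n$ are those of Eqs.~(\ref{eq:PR}) and~(\ref{eq:gn}) with $\chi\to\phi$ and $\coth\to\cot$. We also define
\begin{equation}
\cI[f]=\int_0^\phi\de\phi'f(\phi'),\qquad U=2\,\cI[P_1]=2\phi P_1-2P_2,\qquad M=\frac{\phi(\pi^2-\phi^2)}3.
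\end{equation}

Let $\Delta(r)=1+2cr+r^2$ and $L=\log r$, and introduce
\begin{equation}\label{eq:vars}
\lambda+i\bar\psi=\log\left(1+re^{i\phi}\right),\qquad\bar\lambda+i\psi=\log\left(1+e^{i\phi}/r\right).
\end{equation}
Then $\psi+\bar\psi=\phi$, $\lambda-\bar\lambda=L$, $e^\lambda=\sqrt\Delta=s/\sin\psi$, $r=s(\cot\psi-k)$ and $\de r/\Delta=-\de\psi/s$. Over the full range of $r$,
\begin{equation}\label{eq:basic}
\int_0^\phi\!\de\psi\,\lambda=P_1,\quad\int_0^\phi\!\de\psi\,\lambda^2=2R_1,\quad\int_0^\phi\!\de\psi\,L^2=M,\quad\int_0^\infty\!\de\lambda\,\bar\lambda=\zeta_2-\frac{\phi^2}2.
\end{equation}
The basic one-loop functions are
\begin{align}
f_\ep&=s\int_0^\infty\de r\,\Delta^{\ep-1}=\int_0^\phi\de\psi\left(\frac s{\sin\psi}\right)^{2\ep},\nonumber\\
G_\ep&=kf_\ep-\frac1{1-2\ep}=g_0+2\ep g_1+4\ep^2g_2+\dots
\end{align}

We label a gluon by the pieces it connects. The single exchanges $22$, $12+23$ and $13$ give respectively
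\begin{equation}
-\frac1{2\ep(1-2\ep)},\qquad\frac{kf_\ep}\ep,\qquad-\frac1{2\ep}-kf_\ep,
\end{equation}
which add up to $(1-\ep)G_\ep/\ep$. Up to a total derivative, the one-loop self-energy adds $a_0^2\,\Pi\,(x^2)^{2\ep-1}/[4\ep(1-2\ep)]$ to the propagator, where
\begin{equation}
\Pi=\frac{(5-3\ep)\ca-4(1-\ep)\tn}{3-2\ep}.
\end{equation}
Non-abelian exponentiation~\cite{Gatheral:1983cz,Frenkel:1984pz} then gives
\begin{equation}\label{eq:master}
\log\St_\text{bare}=-\cf a_0\frac{1-\ep}\ep G_\ep-\cf a_0^2\frac{\Pi\,G_{2\ep}}{8\ep^2}+\frac{\cf\ca}2a_0^2\,(V-X).
\end{equation}
The crossed ladders $X$ and the three-gluon diagrams $V$ are the path-ordered integrals
\begin{align}
X&=\int_{1<2<3<4}\dot x_1\!\cdot\!\dot x_3\,D(x_{13})\;\dot x_2\!\cdot\!\dot x_4\,D(x_{24}),\nonumber\\
V&=\int_{1<2<3}\left[\dot x_1\!\cdot\!\dot x_2\;\dot x_3\!\cdot\!(\partial_1-\partial_2)+\text{cyclic}\right]Y(x_1,x_2,x_3).\label{eq:XV}
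\end{align}
Here $Y$ is the integral of three propagators over their common vertex, normalised so that $-\partial_3^2Y=D(x_{13})D(x_{23})$. We need $X$ and $V$ through order $\ep^0$.

\subsection{Crossed ladders}

By the reflection symmetry of the contour,
\begin{equation}
X=X_{22,22}+X_{12,23}+X_{13,13}+2\left(X_{22,12}+X_{11,12}+X_{11,13}+X_{12,13}+X_{12,12}\right).
\end{equation}
Let $E=1/[2\ep(1-2\ep)]$ and $F=kf_\ep$. A $22$ gluon that straddles the point $y$ gives the factor $E[y^{2\ep}+(1-y)^{2\ep}-1]$. A $11$ gluon that straddles $\sigma$ gives $E\sigma^{2\ep}$. Therefore
\begin{align}
X_{22,22}&=\frac{E^2}2-\frac E{4\ep(1-4\ep)}-E^2\frac{\Gamma(1+2\ep)^2}{\Gamma(1+4\ep)}=-\frac{E^2}2-\frac E{4\ep(1-4\ep)}+\zeta_2,\nonumber\\
X_{22,12}&=EF\int_0^1\de y\,y^{2\ep-1}\left[y^{2\ep}+(1-y)^{2\ep}-1\right]=\frac{EF}{4\ep}-\zeta_2k\phi,\nonumber\\
X_{12,23}&=F^2\int_{y_2<y_1}\de y_1\de y_2\,y_1^{2\ep-1}(1-y_2)^{2\ep-1}=\zeta_2k^2\phi^2,\nonumber\\
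X_{11,12}&=\frac{Ec}{4\ep}\int_0^\infty\de r\,r^{2\ep}\Delta^{\ep-1}=\frac{EF}{4\ep}+\frac{kM}2,\nonumber\\
X_{11,13}&=\frac E{1+2\ep}\int_0^\infty\de r\,r^{1+2\ep}\Delta^{\ep-1}=-\frac E{1+2\ep}\left(\frac1{4\ep}+F\right)+\frac{\phi^2}2-\zeta_2.
\end{align}
In the first line we subtracted the nested and consecutive orderings from half the square of the one-loop term. In the fourth we used the symmetry of $r^{-\ep}\Delta^{\ep-1}\de r$ under $r\to1/r$. In the fifth we wrote $r=\Delta'/2-c$, expanded $(r^2/\Delta)^\ep$ and used Eq.~(\ref{eq:basic}).

For two $13$ gluons with fixed $r_i=\sigma_i+\sigma_i'$, the crossed configurations have measure $\min(r_1,r_2)^2/2$. Hence
\begin{align}
X_{13,13}&=\int_0^\phi\de\psi\left(\frac s{\sin\psi}\right)^{4\ep}f_\ep(\psi)(\cot\psi-k)^2\nonumber\\
&=-\frac E2-g_0-\frac{\phi^2}2-2kP_1+\frac{k^2\phi^2}2,
\end{align}
where the pole is isolated by writing $f_\ep(\psi)\cot\psi=G_\ep(\psi)+1/(1-2\ep)$.

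The diagram $X_{12,13}$ is finite. A $12$ gluon leaving the point $-rv$ gives $k\psi/r$, and the $13$ gluons that cross it give $r\psi/s+\lambda-k\bar\psi$. The Cauchy--Riemann equations for Eq.~(\ref{eq:vars}), together with Eq.~(\ref{eq:basic}), imply
\begin{equation}
\partial_\phi\int\de L\,\psi\bar\psi=2P_1,\qquad\partial_\phi\int\de L\,\psi\lambda=\zeta_2-\phi^2.
\end{equation}
Both integrals vanish at $\phi=0$, so
\begin{equation}
X_{12,13}=2kP_1-k^2\phi^2+k\left(\zeta_2\phi-\frac{\phi^3}3\right)-k^2U.
\end{equation}

In $X_{12,12}$ we set $\sigma_i=r_iy_i$, integrate over $y_1$ and $y_2$, and symmetrise under $r_i\to1/r_i$:
\begin{equation}
X_{12,12}=\frac{c^2}{4\ep}\int_{r_2<r_1}\de r_1\de r_2\,(\Delta_1\Delta_2)^{\ep-1}\,\frac{1-(r_2/r_1)^{2\ep}}{2\ep}=\frac{k^2}{4\ep}\left(W-\ep\phi M\right).
\end{equation}
Here $W=\int\de L\,\Psi(L)\Psi(-L)$ and $\Psi(L)=\int_L^\infty\de L'\,w(L')$, with $w=s\,e^{(\ep-1)\Lambda}$ and $\Lambda=\lambda+\bar\lambda=\log(2\cosh L+2c)$. Direct differentiation gives
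\begin{equation}
\partial_\phi w=2\ep kw+\frac12\partial_L\left(e^{\ep\Lambda}\partial_L\Lambda\right)-\frac\ep2e^{\ep\Lambda},
\end{equation}
and so $\partial_\phi\Psi=2\ep k\Psi+\partial_L(e^{\ep L}-e^{\ep\Lambda})/(2\ep)+\order{\ep^2}$. After an integration by parts we have, through order $\ep$,
\begin{equation}
\partial_\phi W-4\ep kW=\int\de L\,w\,\frac{e^{\ep\Lambda}-e^{\ep L}}\ep=2P_1+\ep\left(12R_1-2M\right).
\end{equation}
Since $W=\order{\phi^2}$ at small angle, the solution is $W=U+\ep\,\cI[4kU+12R_1-2M]$.

We add all contributions and use $\cI[2kU+6R_1]=6\phi R_1-4R_2-P_1^2$. The result is
\begin{align}
X={}&\frac{G_\ep}{2\ep^2}+\frac{k^2U-1}{2\ep}+X_0,\nonumber\\
X_0={}&g_0+2g_1-\zeta_2g_0^2+\frac{\phi^2-1}2-k\phi^3\nonumber\\
&+k^2\left(6\phi R_1-4R_2-P_1^2+\frac{\phi^4}4-2U-\frac32\phi^2\right).\label{eq:X}
\end{align}
It vanishes at $\phi=0$, as it must for a straight line.

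\subsection{Three-gluon diagrams}

The vertex vanishes for three parallel directions, so $V=2V_{112}+2V_{122}+V_{123}$. When two directions are parallel, only derivatives transverse to them survive in Eq.~(\ref{eq:XV}). We reduce the diagrams to differential equations in the angle, in the spirit of Ref.~\cite{Chien:2011wz}.

Suppose that two gluons end on the same straight piece. Let $\rho$ be the distance of the vertex from that line, and let $t_-<t_+$ be its longitudinal coordinates relative to the two ends of the piece. The two gluons produce the radial source
\begin{equation}
J=\int_{t_-<t_2<t_1<t_+}\de t_1\de t_2\left[D(t_1)\,\partial_\rho D(t_2)-D(t_2)\,\partial_\rho D(t_1)\right].
\end{equation}
Homogeneity gives $\rho\partial_\rho D=(2\ep-2-t\partial_t)D$. Integrating by parts, we find
\begin{equation}\label{eq:source}
\rho J=\left[t_+D(t_+)+t_-D(t_-)\right]\int_{t_-}^{t_+}\de t\,D(t)+\frac{(t_+^2+\rho^2)^{2\ep-1}-(t_-^2+\rho^2)^{2\ep-1}}{1-2\ep}.
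\end{equation}
The third gluon probes the radial vector field generated by $J$, which we write as $h/\rho$. In polar coordinates $(r,\theta)$ centred at the first cusp, its Poisson equation is
\begin{equation}
\left[r\partial_r(r\partial_r-2\ep)+\mathcal L\right]h=-r^2\rho J,\qquad
\mathcal L=\partial_\theta^2-2\ep\cot\theta\,\partial_\theta-\frac{2(1-2\ep)}{\sin^2\theta}.
\end{equation}
The solution must be bounded at $\theta=0$ and $\theta=\pi$. This condition fixes it uniquely, because at $\ep=0$ no combination of the homogeneous solutions $\cot\theta$ and $\theta\cot\theta-1$ of $\mathcal L$ is bounded.

For piece 1, Eq.~(\ref{eq:source}) reduces to $\rho J=r^{4\ep-2}G_\ep(\theta)$, and $V_{112}=\int_0^1h(r,\phi)\,\de r/r$. For piece 2, $V_{122}=-\int_0^\infty h(r,\pi-\phi)\,\de r/r$, and the radial derivatives integrate to zero. With $\mathcal L$ now acting on $\phi$,
\begin{align}
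(\mathcal L+8\ep^2)V_{112}&=-\frac{G_\ep}{4\ep},\nonumber\\
\mathcal LV_{122}&=\int_0^\infty\de r\,r\,\rho J=-\frac F{4\ep}-\left(\frac{\phi^2}2+kP_1\right)+\frac1{1-2\ep}\left(\frac1{4\ep}+k\phi\right)\nonumber\\
&=-\frac{G_\ep}{4\ep}+g_0-g_1-\frac{\phi^2}2.\label{eq:odes}
\end{align}
The three terms in the second line come from $t_+D(t_+)$, from $t_-D(t_-)$ and from the fraction in Eq.~(\ref{eq:source}).

The term $8\ep^2$ changes $V_{112}$ only at order $\ep$, so we drop it. The operator $\mathcal L$ can be inverted with the identity
\begin{equation}
\mathcal L\,(k-\partial_\phi)=(k-\partial_\phi)\,\partial_\phi\,(\partial_\phi-2\ep k),
\end{equation}
together with $(k-\partial_\phi)f_\ep=(1-2\ep)G_\ep$. The solutions, which can be verified by substitution in Eq.~(\ref{eq:odes}), are
\begin{align}
4\ep V_{112}&=(\zeta_2+2\ep\zeta_3)G_\ep-\frac{k\phi^3}6+\frac{\phi^2}2+\ep\left(\phi^2+U-k\,\cI[U]-\frac{kP_3}3\right),\nonumber\\
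2(V_{122}-V_{112})&=k\,\cI[P_2-U]+U-P_2+3\zeta_3g_0-kM+2\zeta_2.
\end{align}
The multiples of the homogeneous solutions $G_\ep$ and $g_0$ are fixed by boundedness at $\phi=\pi$. For this one uses $\int_0^\pi\de\psi\,p(\psi)\cot\psi=\frac32\pi\zeta_3\,p_3$, valid for a cubic $p$ with leading coefficient $p_3$ that vanishes at $0$ and $\pi$.

The last diagram is finite and can be computed at $\ep=0$. Its vertex is $(u-cv)\cdot(\partial_3-\partial_1)$. The part along $v$ is a total derivative, so
\begin{equation}
V_{123}=T+2c\,Y_B,\qquad T=\int u\cdot(\partial_3-\partial_1)Y,\qquad Y_B=\int\de\sigma\,\de y\,Y(-\sigma v,yu,u).
\end{equation}
Integrating the scalar Poisson equation for $Y$ along piece 1, as above, gives
\begin{equation}
-\partial_\phi^2(sY_B)=\int_0^\infty\frac{\de r\,r\psi}\Delta=P_1-\frac{k\phi^2}2.
\end{equation}
The solution that vanishes at $0$ and $\pi$ is $2sY_B=\cI[P_2-U]+3\zeta_3\phi$.

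To compute $T$ we place $x_2$ at the origin of a complex plane. We write $x_1=-ys(\eta_1+i)$ and $x_3=\bar ys(\eta_3+i)$, with $\bar y=1-y$ and $\eta_{1,3}>k$. The four-dimensional star integral is given by the Bloch--Wigner function $D_2(z)=\text{Im}\,\Li_2(z)+\arg(1-z)\log|z|$:
\begin{equation}
Y\,\de\sigma\,\de\sigma'=B\,\de\eta_1\de\eta_3,\qquad B=\frac1{2(\eta_1-\eta_3)}D_2\left(-z\,\frac{\eta_1+i}{\eta_3+i}\right),\qquad z=\frac y{\bar y}.
\end{equation}
Then $T=\int_0^1\de y\,(\partial_y+\partial_{\bar y})\int\de\eta_1\de\eta_3\,B$, where $y$ and $\bar y$ are treated as independent in the derivatives. These derivatives remove the logarithmic divergence at large $\eta_i$.

The angle now enters only through the lower limits of integration, which contribute equally. Defining $b(z)=\int_k^\infty\de\eta_3\,B|_{\eta_1=k}$, which vanishes at $z=0$, we have
\begin{equation}
\frac{\de T}{\de k}=-2\int_0^\infty\de z\,\frac{1-z}{1+z}\,b'(z)=2b(\infty)-4\int_0^\infty\frac{\de z\,b(z)}{(1+z)^2}.
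\end{equation}
Along a ray, $\de D_2(z)=\log|z|\,\de\arg(1-z)$. Integration by parts therefore gives
\begin{align}
2b(\infty)&=-\int\de L\,D_2(-re^{i\phi})=M,\nonumber\\
\int_0^\infty\de z\,\frac{D_2(-z\omega)}{(1+z)^2}&=\frac{|\log\omega|^2}2\,\text{Im}\frac\omega{\omega-1}.
\end{align}
We set $\eta_3=k+r/s$, integrate by parts once more and use Eq.~(\ref{eq:basic}):
\begin{equation}
\frac{\de T}{\de k}=M-s\int_0^\infty\de r\,\frac{\lambda^2+\bar\psi^2}{r^2}=M-4s^2P_1-2sc\,(\zeta_2-\phi^2).
\end{equation}
Thus $T=kM+2U-P_2$ up to a constant. The constant is fixed by $V_{123}=0$ at $\phi=0$, which gives
\begin{equation}
V_{123}=k\,\cI[P_2-U]+2U-P_2+3\zeta_3g_0+kM-2\zeta_2.
\end{equation}

With $\cI[P_2]=\phi P_2-P_3$ and $\cI[U]=\phi^2P_1-2\phi P_2+P_3$, the three-gluon diagrams add up to
\begin{align}
V&=\frac1\ep\left(\zeta_2g_0-\frac{k\phi^3}6+\frac{\phi^2}2\right)+V_0,\nonumber\\
V_0&=8\zeta_3g_0+2\zeta_2g_1+\phi^2+4U-2P_2-k\left(3\phi^2P_1-8\phi P_2+\frac{16}3P_3\right).\label{eq:V}
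\end{align}

\subsection{Renormalised result}

We insert Eqs.~(\ref{eq:X}) and~(\ref{eq:V}) in Eq.~(\ref{eq:master}). The poles take the form of Eq.~(\ref{eq:Z}), and the finite two-loop term at $\ell=0$ is
\begin{equation}
\frac{s_2^\text{SL}}\cf=-b_0(4g_2+2g_1)+3\ca g_2-(\ca+4\tn)\left(\frac{g_1}{18}+\frac{g_0}{108}\right)+\frac\ca2(V_0-X_0).
\end{equation}
Under $\phi\to i\chi$ we have $k\to-i\kappa$, $P_n\to i^nP_n$ and $R_n\to i^nR_n$. This gives Eqs.~(\ref{eq:s1})--(\ref{eq:s2}).

The hyperbolic integrals of Eq.~(\ref{eq:PR}) are
\begin{align}
P_1&=\tfrac12\chi^2-\chi\Li_1-\tfrac12(\Li_2-\zeta_2),\nonumber\\
P_2&=\tfrac13\chi^3-\chi^2\Li_1-\chi\Li_2-\tfrac12(\Li_3-\zeta_3),\nonumber\\
P_3&=\tfrac14\chi^4-\chi^3\Li_1-\tfrac32\chi^2\Li_2-\tfrac32\chi\Li_3-\tfrac34(\Li_4-\zeta_4),\nonumber\\
R_1&=(\chi-\Li_1)P_1-P_2-\tfrac12\chi\Sigma_2-\tfrac14\Sigma_3+\tfrac34\zeta_3,\nonumber\\
R_2&=(\chi-\Li_1)P_2-P_3-\tfrac12\chi^2\Sigma_2-\tfrac12\chi\Sigma_3-\tfrac14\Sigma_4+\tfrac38\zeta_4.\label{eq:polylogs}
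\end{align}
Here $\Sigma_n=\Li_n+2S_{n-2,2}$, where $S_{n,2}$ are Nielsen polylogarithms and $S_{0,2}=\Li_1^2/2$. All polylogarithms have argument $e^{-2\chi}$.

\section{Calculation of the crossing term}\label{app:TL}

We now work in Minkowski space, and $k$ denotes the gluon momentum. Let $n=v$ for an outgoing quark and $n=-v$ for an incoming one. Tree-level eikonal currents are invariant under $n\to-n$, and purely virtual corrections are scaleless. At two loops, the two soft functions can therefore differ only through the one-loop soft current. This current was computed for outgoing massive quarks in Ref.~\cite{Bierenbaum:2011gg}. We need only its change under crossing, which we derive directly.

We choose the gluon polarisation $e$ such that $e\cdot v=0$. Diagrams with emission from the line $n$ then vanish. So does the three-gluon diagram with both virtual gluons on that line, since its loop integral is a combination of $v^\mu$ and $k^\mu$. Diagrams involving only the line $u$ do not change under crossing.

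Two diagrams remain: the exchange between the lines with emission from $u$, and the three-gluon diagram connecting the lines. With $p=k-l$, their non-abelian part divided by the tree amplitude is
\begin{equation}
\mathcal R=\frac{ig_s^2\ca}2\int\frac{\de^dl}{(2\pi)^d}\,
\frac{n\cdot u+\dfrac{u\cdot k}{p^2+i0}\left[n\cdot(p+k)-2\,n\cdot u\,\dfrac{e\cdot p}{e\cdot u}\right]}{(n\cdot l+i0)(u\cdot p+i0)(l^2+i0)}.
\end{equation}
In the difference $\delta\mathcal R=\mathcal R_\text{TL}-\mathcal R_\text{SL}$, the factor $n^\mu/(n\cdot l+i0)$ becomes $-2\pi i\,v^\mu\delta(v\cdot l)$.

We go to the rest frame of $v$, with $\vec u$ along the third axis. Let $E$ be the gluon energy and $t$ the cosine of its polar angle. Then
\begin{equation}
u\cdot k=E\,(\kappa-t)\sinh\chi=E\,e^{\chi-y},\qquad y=\log\frac{\kappa+1}{\kappa-t}.
\end{equation}
In units $E=1$,
\begin{equation}
\delta\mathcal R=\frac{g_s^2\ca}2\int\frac{\de^{d-1}p}{(2\pi)^{d-1}}\frac1{(\kappa-p_3+i0)(\vec p-\vec k)^2}
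\left\{-\kappa+\frac{2(\kappa-t)}{\vec p^{\,2}-1-i0}\left[1-\cosh\chi\,\frac{\vec e\cdot\vec p}{\vec e\cdot\vec u}\right]\right\}.
\end{equation}

After the linear denominator is exponentiated, the first term is the Fourier transform of the Coulomb potential. In the second term we combine the quadratic denominators with a Feynman parameter $z$, which gives $\vec p^{\,\prime2}-z^2-i0$ with $\vec p^{\,\prime}=\vec p-(1-z)\vec k$. The transverse integration then replaces the square bracket by $1-\kappa p_3'$. The only singularity in the lower half of the $p_3'$ plane is the cut $p_3'=-zw$ with $w>1$, and we close the contour around it. The result, exact in $\ep$, is
\begin{align}
\delta\mathcal R&=-ie^{i\pi\ep}\,\frac{g_s^2\ca(4\pi)^{\ep-1}}{4\ep\,\Gamma(1-\ep)\,E^{2\ep}}\left[4\ep^2\mathcal J-\kappa\,\frac{\Gamma(1+2\ep)\Gamma(1-2\ep)}{(\kappa-t)^{2\ep}}\right],\label{eq:dR}\\
\mathcal J&=\int_0^1\frac{\de z}{z^{1+2\ep}}\int_1^\infty\frac{\de w}{(w^2-1)^{1+\ep}}\,\frac{(\kappa-t)(1+\kappa zw)}{\kappa-t+z(t+w)}.
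\end{align}
The poles of $\mathcal J$ come from $z=0$ and $w=1$. Subtracting the integrand at these end-points gives
\begin{equation}
4\ep^2\mathcal J=1+2\ep\left[y-\log2-\kappa y\,\frac{\kappa-t}{1+t}\right]+\order{\ep^2},
\end{equation}
and therefore
\begin{equation}\label{eq:RedR}
2\,\text{Re}\,\delta\mathcal R=\frac{\pi^2}2\ca\,a\left(\frac{\mu e^y}{2E}\right)^{2\ep}\left\{1-\kappa+2\ep\kappa\left[\log\frac{\kappa+1}2-y\,\frac{\kappa-t}{1+t}\right]+\order{\ep^2}\right\}.
\end{equation}

This factor multiplies the tree-level emission probability. Up to relative corrections of order $\ep^2$, the latter is
\begin{equation}
a\,\cf\,\frac{\de E}E\left(\frac\mu E\right)^{2\ep}(1-t^2)^{-\ep}\,\de\nu,\qquad\de\nu=\frac{1-t^2}{2(\kappa-t)^2}\,\de t.
\end{equation}
The energy integral with weight $e^{-\tau u\cdot k}$ produces a factor $\Gamma(-4\ep)$, and we obtain
\begin{equation}\label{eq:dlogS}
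\log\frac{\St^\text{TL}_\text{bare}}{\St^\text{SL}_\text{bare}}=-a^2\cf\ca\,\frac{\pi^2e^{4\ep\ell}}{8\ep}\int\de\nu\left(\frac{4e^{4\chi-2y}}{1-t^2}\right)^\ep\big\{\cdots\big\},
\end{equation}
where the braces are those of Eq.~(\ref{eq:RedR}). The angular integrals are
\begin{gather}
\int\de\nu=2g_0,\qquad\int\de\nu\,\log\frac{4e^{2\chi-2y}}{1-t^2}=4g_1-2g_0,\nonumber\\
\int\de\nu\,y\,\frac{\kappa-t}{1+t}=\frac12\int_0^{2\chi}\de y\,y\left[1-\kappa+(\kappa+1)e^{-y}\right]=1-(\kappa-1)\chi(1+\chi).
\end{gather}
The first two are the integrals that give the one-loop result, Eq.~(\ref{eq:s1}). The pole of Eq.~(\ref{eq:dlogS}) yields Eq.~(\ref{eq:dgamma}), and its finite part yields Eq.~(\ref{eq:ds2}).

Finally, we take $u$ light-like from the start, which amounts to setting $\kappa=1$ in Eq.~(\ref{eq:dR}). The measure $\de\nu$ is now singular at $t=1$, so we must check that the neglected terms of order $\ep^2$ are not enhanced by a collinear pole. For $t\to1$, and up to a further power of $1-t$,
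\begin{equation}
\mathcal J\to\frac{\Gamma(-2\ep)\Gamma(1+2\ep)}{(1-t)^{2\ep}}\int_1^\infty\de w\,\frac{(w+1)^{\ep-1}}{(w-1)^{1+\ep}}=\frac{\Gamma(1-2\ep)\Gamma(1+2\ep)}{4\ep^2(1-t)^{2\ep}}.
\end{equation}
The two terms of Eq.~(\ref{eq:dR}) thus cancel in the collinear limit for any $\ep$, and the angular integral converges. Only the last term of Eq.~(\ref{eq:RedR}) survives at $\kappa=1$. It gives
\begin{equation}
\log\frac{\St_D}{\St_F}=a^2\cf\ca\,\frac{\pi^2}8\int_{-1}^1\de t\,\log\frac2{1-t}=\frac{\pi^2}4\cf\ca\,a^2,
\end{equation}
which is Eq.~(\ref{eq:ratio}).

\begin{thebibliography}{99}

\bibitem{Mele:1990cw}
B.~Mele and P.~Nason, {\it The fragmentation function for heavy quarks in QCD}, Nucl. Phys. B {\bf 361} (1991) 626.

\bibitem{Melnikov:2004bm}
K.~Melnikov and A.~Mitov, {\it Perturbative heavy quark fragmentation function through $\mathcal O(\alpha_s^2)$}, hep-ph/0404143.

\bibitem{Laenen:1998qw}
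E.~Laenen, G.~Oderda and G.~Sterman, {\it Resummation of threshold corrections for single particle inclusive cross-sections}, hep-ph/9806467.

\bibitem{Cacciari:2001cw}
M.~Cacciari and S.~Catani, {\it Soft gluon resummation for the fragmentation of light and heavy quarks at large $x$}, hep-ph/0107138.

\bibitem{Gaggero:2022hmv}
D.~Gaggero, A.~Ghira, S.~Marzani and G.~Ridolfi, {\it Soft logarithms in processes with heavy quarks}, arXiv:2207.13567.

\bibitem{Ghira:2023bxr}
A.~Ghira, S.~Marzani and G.~Ridolfi, {\it A consistent resummation of mass and soft logarithms in processes with heavy flavours}, arXiv:2309.06139.

\bibitem{Aglietti:2022rcm}
U.~G.~Aglietti and G.~Ferrera, {\it Improved factorization for threshold resummation in heavy quark to heavy quark decays}, arXiv:2211.14397.

\bibitem{Ghira:2024nkk}
A.~Ghira, L.~Mai and S.~Marzani, {\it Bridging massive and massless schemes for soft gluon resummation in heavy-flavour production in $e^+e^-$ collisions}, arXiv:2412.13261.

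\bibitem{Bason:2026}
L.~Bason, S.~Devoto, A.~Ghira, S.~Marzani, P.~F.~Monni and G.~Ridolfi, {\it Soft-gluon effective coupling for massive quarks}, arXiv:2611.08573.

\bibitem{vonManteuffel:2014mva}
A.~von Manteuffel, R.~M.~Schabinger and H.~X.~Zhu, {\it The two-loop soft function for heavy quark pair production at future linear colliders}, arXiv:1408.5134.

\bibitem{Liu:2024hfa}
Z.~L.~Liu and P.~F.~Monni, {\it The two-loop fully differential soft function for $Q\bar QV$ production at lepton colliders}, arXiv:2411.13466.

\bibitem{Czarnecki:1997sz}
A.~Czarnecki, K.~Melnikov and N.~Uraltsev, {\it Non-Abelian dipole radiation and the heavy quark expansion}, hep-ph/9708372.

\bibitem{Fael:2020iea}
M.~Fael, K.~Sch\"onwald and M.~Steinhauser, {\it Kinetic heavy quark mass to three loops}, arXiv:2005.06487.

\bibitem{Becher:2005pd}
T.~Becher and M.~Neubert, {\it Toward a NNLO calculation of the $\bar B\to X_s\gamma$ decay rate with a cut on photon energy: I. Two-loop result for the soft function}, hep-ph/0512208.

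\bibitem{Jain:2008gb}
A.~Jain, I.~Scimemi and I.~W.~Stewart, {\it Two-loop jet-function and jet-mass for top quarks}, arXiv:0801.0743.

\bibitem{Gardi:2005yi}
E.~Gardi, {\it On the quark distribution in an on-shell heavy quark and its all-order relations with the perturbative fragmentation function}, hep-ph/0501257.

\bibitem{Neubert:2007je}
M.~Neubert, {\it Factorization analysis for the fragmentation functions of hadrons containing a heavy quark}, arXiv:0706.2136.

\bibitem{Ferroglia:2012ku}
A.~Ferroglia, B.~D.~Pecjak and L.~L.~Yang, {\it Soft-gluon resummation for boosted top-quark production at hadron colliders}, arXiv:1205.3662.

\bibitem{Korchemsky:1987wg}
G.~P.~Korchemsky and A.~V.~Radyushkin, {\it Renormalization of the Wilson loops beyond the leading order}, Nucl. Phys. B {\bf 283} (1987) 342.

\bibitem{Kidonakis:2009ev}
N.~Kidonakis, {\it Two-loop soft anomalous dimensions and NNLL resummation for heavy quark production}, arXiv:0903.2561.

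\bibitem{Grozin:2015kna}
A.~Grozin, J.~M.~Henn, G.~P.~Korchemsky and P.~Marquard, {\it The three-loop cusp anomalous dimension in QCD and its supersymmetric extensions}, arXiv:1510.07803.

\bibitem{Bernreuther:2005gw}
W.~Bernreuther et al., {\it Decays of scalar and pseudoscalar Higgs bosons into fermions: two-loop QCD corrections to the Higgs-quark-antiquark amplitude}, hep-ph/0508254.

\bibitem{Ablinger:2017hst}
J.~Ablinger et al., {\it Heavy quark form factors at two loops}, arXiv:1712.09889.

\bibitem{Hoang:2015vua}
A.~H.~Hoang, A.~Pathak, P.~Pietrulewicz and I.~W.~Stewart, {\it Hard matching for boosted tops at two loops}, arXiv:1508.04137.

\bibitem{Hoang:2019fze}
A.~H.~Hoang, C.~Lepenik and M.~Stahlhofen, {\it Two-loop massive quark jet functions in SCET}, arXiv:1904.12839.

\bibitem{Korchemsky:1992xv}
G.~P.~Korchemsky and G.~Marchesini, {\it Structure function for large $x$ and renormalization of Wilson loop}, hep-ph/9210281.

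\bibitem{Gatheral:1983cz}
J.~G.~M.~Gatheral, {\it Exponentiation of eikonal cross-sections in nonabelian gauge theories}, Phys. Lett. B {\bf 133} (1983) 90.

\bibitem{Frenkel:1984pz}
J.~Frenkel and J.~C.~Taylor, {\it Nonabelian eikonal exponentiation}, Nucl. Phys. B {\bf 246} (1984) 231.

\bibitem{Chien:2011wz}
Y.-T.~Chien, M.~D.~Schwartz, D.~Simmons-Duffin and I.~W.~Stewart, {\it Jet physics from static charges in AdS}, arXiv:1109.6010.

\bibitem{Bierenbaum:2011gg}
I.~Bierenbaum, M.~Czakon and A.~Mitov, {\it The singular behavior of one-loop massive QCD amplitudes with one external soft gluon}, arXiv:1107.4384.

\end{thebibliography}

\end{document}
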